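\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\rep}{\rightarrowtail}

\begin{document}

\title[Quadratic forms and their subforms of codimension one]{On the determination of quadratic forms by their subforms of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

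\begin{abstract}
Let $n\ge 3$. We prove that a quadratic lattice of rank $n$ over the integers of a number field, or a Euclidean lattice of rank $n$, is determined up to isometry by the set of lattices of rank $n-1$ that it represents. Nothing is assumed about the genus, the determinant or the numbers of representations. Thus the theorem of Delone and Watson on binary forms extends to every higher rank, where it has no exceptions. More generally, a lattice of rank $n$ represents another one as soon as it represents its sublattices of rank $n-1$, and for positive definite integral forms over $\Z$ two sublattices suffice. We also determine all linear relations among the Siegel theta series of degree $n-1$ of Euclidean lattices of rank $n$, and give a basis of their span at every level.
\end{abstract}
\maketitle

\section{Introduction}

The problem of recognizing a quadratic form from what it represents goes back to Legendre, who stated without proof that two positive definite binary forms taking the same values are equivalent (see \cite{Li} for the history). The statement needs a correction, since $x^2+xy+y^2$ and $x^2+3y^2$ take the same values. Integral binary forms were studied from this point of view by Schering \cite{Sch}. In 1938, Delone \cite{De} proved that, up to equivalence and scaling, the above pair is the only exception among positive definite real binary forms. This was rediscovered by Watson \cite{Wa}, and Li \cite{Li} took up the indefinite case.

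In three or more variables the values no longer suffice. One obtains infinitely many exceptions by adding $tz^2$ to the two forms above, and there are others (see \cite{OT}). For a form in $n$ variables, the counterpart of the set of values of a binary form is the set of forms in $n-1$ variables that it represents. Here the main result has been that of Kitaoka (\cite{Ki76}, \cite{Ki78}; see also \cite[Chapter 6]{Ki93}). He constructed a sublattice of codimension one which characterizes a $\Z$-lattice $L$ among the lattices of the same rank and determinant that satisfy certain local conditions. In particular it characterizes $L$ in its genus, and the theta series of degree $n-1$ of the classes in a positive definite genus are linearly independent. Meyer \cite{Me} extended the characterization, again with prescribed local structure, to definite lattices over number fields. More recently, He \cite{He} showed that an integral lattice of rank $n\ge3$ which represents every integral lattice of rank $n-1$ in its space is maximal and has class number one.

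The two binary forms above have different determinants. So Kitaoka's theorem leaves aside the very case in which Legendre's statement fails. To our knowledge it has not been decided whether exceptions of this kind exist when $n\ge 3$. In this paper we show that they do not, over any number field and in any signature. The method also gives all linear relations among theta series of degree $n-1$.

\medskip
\noindent{\bf Notation and terminology.}
The letter $F$ denotes a number field or a finite extension of some $\Q_p$, and $\cO$ is its ring of integers. We use the language of \cite{OM}. Spaces and lattices are nondegenerate, but lattices need not be free or integral. The quadratic map is $Q$, and we put
\[
B(x,y)=Q(x+y)-Q(x)-Q(y),
\]
which is twice the bilinear form of \cite{OM}. The \emph{dual} of a lattice $L$ is $L^\#=\{x\in FL: B(x,L)\subseteq\cO\}$. The \emph{norm} $\n(L)$ is the fractional ideal generated by $Q(L)$; it contains $B(L,L)$. We call $L$ \emph{integral} if $\n(L)\subseteq\cO$. We write $N\rep M$ if $M$ represents $N$, that is, contains an isometric copy of it. For an anisotropic vector $v\in FL$ we put
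\[
L(v)=\{x\in L: B(x,v)=0\},\qquad \tau_v(x)=x-B(x,v)Q(v)^{-1}v .
\]
The lattice $L(v)$ is a \emph{hyperplane section} of $L$, and $\tau_v$ is the symmetry in $v$.

A \emph{Euclidean lattice} is a free $\Z$-module $L$ of finite rank with a positive definite real quadratic form on $L\otimes\R$. Its determinant $\det L$ is that of the Gram matrix of $B$. It is \emph{rational} if $Q(L)\subseteq\Q$, and then its \emph{level} $\ell(L)>0$ is defined by $\n(L^\#)=\ell(L)^{-1}\Z$. For integral $L$ this is the usual level, a positive integer.

\medskip
The main result is a criterion for representation in equal rank.

\begin{thm}\label{thm:main}
Let $L$ and $M$ be lattices of rank $n\ge3$, either both over the ring of integers of a number field or both Euclidean. Then $M$ represents $L$ if and only if it represents all but finitely many isometry classes of sublattices of $L$ of rank $n-1$.
\end{thm}

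Two lattices that represent each other have the same volume and are therefore isometric. So we obtain the answer to the problem above.

\begin{cor}\label{cor:main}
Let $L$ and $M$ be as in Theorem \ref{thm:main}. If they represent the same lattices of rank $n-1$, up to finitely many isometry classes, then $L\cong M$.
\end{cor}

Both statements fail for $n=2$. For no $n\ge3$ can $n-1$ be replaced by $n-2$, as Proposition \ref{prop:sharp} shows by an example over $\Z[\sqrt2]$. The result of He quoted above follows by letting $L$ run over the maximal integral lattices on $FM$.

For definite forms over $\Z$ the criterion can be tested on a very small set.

\begin{thm}\label{thm:two}
Let $L$ be a positive definite integral $\Z$-lattice of rank $n\ge3$. Then $L$ has two sublattices $N_1,N_2$ of rank $n-1$ such that every positive definite integral $\Z$-lattice of rank $n$ representing $N_1$ and $N_2$ represents $L$. A single sublattice of rank $n-1$ never suffices.
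\end{thm}

Next we take multiplicities into account. For a Euclidean lattice $L$ of rank $n\ge2$, the Siegel theta series of degree $n-1$ is
\[
\theta_L(Z)=\sum_{x\in L^{n-1}}\exp\big(\pi\sqrt{-1}\operatorname{tr}(G(x)Z)\big),\qquad G(x)=\big(B(x_i,x_j)\big)_{i,j}.
\]
For every prime $p$, M\"obius inversion in $L/pL$ gives the relation
\begin{equation}\label{eq:mobius}
\sum_{j=0}^n(-1)^jp^{j(j-1)/2}\sum_{\substack{pL\subseteq X\subseteq L\\ [L:X]=p^j}}\theta_X=0 .
\end{equation}

\begin{thm}\label{thm:theta}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Every linear relation among the series $\theta_L$, where $L$ runs over the isometry classes of Euclidean lattices of rank $n$, is a linear combination of the relations \eqref{eq:mobius}. This holds with coefficients in $\Z$ and in $\CC$.
\item[(ii)] Let $m$ be a positive integer. Consider the span, over $\Z$ or $\CC$, of the $\theta_L$ with $L$ integral of rank $n$ and $\ell(L)\mid m$. It has as a basis the theta series of those classes for which $m/\ell(L)$ is squarefree.
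\end{enumerate}
\end{thm}

For $n=2$ these are the ordinary theta series of binary forms. Kani \cite{Ka} described their span for a fixed discriminant. Saha and Hanke \cite{SH} classified the three-term relations for integral forms by a computer calculation. The only nontrivial one is \eqref{eq:mobius} for $p=2$ and a hexagonal lattice. Theorem \ref{thm:theta}(i) covers any number of terms and real forms. For $n=2$, the relations \eqref{eq:mobius} are also the isospectral pairs of disjoint unions of flat tori in \cite[\S4.2.1]{Pa}. So these pairs generate all isospectralities between finite disjoint unions of flat $2$-tori.

Our proofs take place in the dual lattice. We use two known ideas: Beli's observation that a local lattice is determined by a norm generator together with the projection along it (\cite[\S2]{Be}), and Kitaoka's use of a section whose determinant has one additional prime factor. The new point is that a second local section, taken along a suitable vector of a maximal lattice, controls the norm of the dual. This replaces the hypotheses on the determinant and the local structure, and it treats dyadic and non-dyadic primes alike.

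Section \ref{sec:local} contains the local theory. In Section \ref{sec:global} we construct global sections and prove Theorem \ref{thm:two}. Theta series are treated in Section \ref{sec:theta}. Theorem \ref{thm:main} and its sharpness are established in Section \ref{sec:main}.

\section{Hyperplane sections and norm generators}\label{sec:local}

We begin with a lemma that is valid over local fields and number fields.

\begin{lem}\label{lem:dual}
Let $L$ and $M$ be lattices on $V$ and let $v\in V$ be anisotropic. If $L(v)\rep M$, then $\sigma M^\#\subseteq L^\#+Fv$ for some $\sigma\in O(V)$.
\end{lem}
\begin{proof}
By Witt's theorem, $L(v)\subseteq\sigma M$ for some $\sigma\in O(V)$. Let $y\in\sigma M^\#$. The functional $B(y,\cdot)$ is integral on $L(v)$, which is a direct summand of $L$. Hence it agrees on $L(v)$ with $B(x,\cdot)$ for some $x\in L^\#$. Then $y-x$ is orthogonal to $v^\perp$, so $y-x\in Fv$.
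\end{proof}

For the rest of this section $F$ is local, with maximal ideal $\p=\pi\cO$ and normalized valuation $\ord$.

\begin{defn}
Let $\Lambda$ be a lattice on $V$ with $\n(\Lambda)=\p^R$. A \emph{norm generator} of $\Lambda$ is a vector $u\in\Lambda$ with $\ord Q(u)=R$. An \emph{odd test vector} for $\Lambda$ is a vector $w\in V$, not necessarily in $\Lambda$, such that
\[
\ord Q(w)=R+1\quad\text{and}\quad B(w,\Lambda)\subseteq\p^R .
\]
\end{defn}

Norm generators always exist, and $\tau_u\Lambda=\Lambda$ for each norm generator $u$. Any $w\in\Lambda$ with $\ord Q(w)=R+1$ is an odd test vector.

\begin{lem}\label{lem:odd}
Every lattice $\Lambda$ of rank at least $3$ has an odd test vector.
\end{lem}
\begin{proof}
Let $\widetilde\Lambda\supseteq\Lambda$ be maximal among the lattices on $V$ with norm $\p^R$ (\cite[82:18]{OM}). It is enough to find $w\in\widetilde\Lambda$ with $\ord Q(w)=R+1$. A quadratic form in at least three variables over a finite field has a nontrivial zero. So there is $x\in\widetilde\Lambda\setminus\p\widetilde\Lambda$ with $Q(x)\in\p^{R+1}$. We may assume that $Q(x)\in\p^{R+2}$, as otherwise we take $w=x$.

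If $B(x,\widetilde\Lambda)\subseteq\p^{R+1}$, then $\widetilde\Lambda+\cO\pi^{-1}x$ has norm $\p^R$, contrary to maximality. Hence $\ord B(x,z)=R$ for some $z\in\widetilde\Lambda$. Now $Q(x+\pi z)=Q(x)+\pi B(x,z)+\pi^2Q(z)$ has order $R+1$.
\end{proof}

Part (i) of the next lemma is the observation from \cite[\S2]{Be} mentioned in the introduction.

\begin{lem}\label{lem:values}
Let $\n(\Lambda)=\p^R$, let $u$ be a norm generator and let $w$ be an odd test vector.
\begin{enumerate}
\item[(i)] If $y\in\Lambda+Fu$ and $y\notin\Lambda$, then $Q(y)\in c^2Q(u)(1+\p)$ for some $c\in F\setminus\cO$. In particular $\ord Q(y)-R$ is negative and even.
\item[(ii)] If $y\in\Lambda+Fw$ and $Q(y)\notin\p^R$, then $\ord Q(y)-R$ is odd.
\item[(iii)] If $w\in\Lambda$, $y\in\Lambda+Fw$ and $Q(y)\in\p^R$, then $y\in\Lambda\cup\tau_w\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=x+cv$ with $x\in\Lambda$ and $v=u$ or $w$. In all three parts we may assume that $\ord c=-k<0$. In the formula
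\[
Q(y)=Q(x)+cB(x,v)+c^2Q(v),
\]
the first two terms have orders at least $R$ and $R-k$ respectively.

(i) The third term has order $R-2k<R-k$.

(ii) The third term has order $R+1-2k$. For $k\ge2$ this is less than $R-k$ and so equals $\ord Q(y)$. For $k=1$ we get $R-1\le\ord Q(y)<R$.

(iii) We have $\tau_wy=x+c'w$ with $c'=-c-B(x,w)Q(w)^{-1}$, and
\[
cc'Q(w)=Q(x)-Q(y)\in\p^R .
\]
Since $\ord(cQ(w))\le R$, it follows that $c'\in\cO$. Thus $\tau_wy\in\Lambda$.
\end{proof}

\begin{prop}\label{prop:norm}
Let $L$ and $M$ be lattices on $V$, and let $u$ be a norm generator of $L^\#$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $v$ is an odd test vector for $L^\#$;
\item[(b)] $F$ is non-dyadic, $v$ is a norm generator of $L^\#$, and $Q(u)Q(v)$ is not a square.
\end{enumerate}
If $M$ represents $L(u)$ and $L(v)$, then $\n(M^\#)\subseteq\n(L^\#)$ and $L\rep M$.
\end{prop}
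\begin{proof}
Let $\n(L^\#)=\p^R$, and suppose that some $a\in Q(M^\#)$ is not in $\p^R$. By Lemma \ref{lem:dual}, $a$ is a value of $Q$ on $L^\#+Fu$ and also on $L^\#+Fv$. Apply Lemma \ref{lem:values}. In case (a), $\ord a-R$ is both even and odd. In case (b), $1+\p$ consists of squares, so $a$ lies in the square classes of both $Q(u)$ and $Q(v)$. Either way we have a contradiction. Hence $\n(M^\#)\subseteq\p^R$.

Now $\sigma M^\#\subseteq L^\#+Fu$ for some $\sigma\in O(V)$, and Lemma \ref{lem:values}(i) gives $\sigma M^\#\subseteq L^\#$. Therefore $L\subseteq\sigma M$.
\end{proof}

For a space $V$ with diagonalization $[a_1,\dots,a_n]$, let $d(V)$ be the square class of $a_1\cdots a_n$, and let $s(V)=\prod_{i<j}(a_i,a_j)$, where $(\ ,\ )$ is the Hilbert symbol. Over any of our fields, two spaces of the same dimension and determinant are isometric if they have isometric nondegenerate hyperplanes. We use this without further comment.

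\begin{lem}\label{lem:space}
Let $\dim V=\dim V'$ and $\delta=d(V)d(V')$. If $v\in V$ is anisotropic and $V'$ represents $v^\perp$, then
\[
(\delta,Q(v))=s(V)s(V')(\delta,d(V)).
\]
In particular, $(\delta,Q(v))=1$ if $F$ is non-dyadic and both spaces can be diagonalized with unit entries.
\end{lem}
\begin{proof}
With $W=v^\perp$ we have $V\cong W\perp[Q(v)]$ and $V'\cong W\perp[\delta Q(v)]$. Hence $s(V)s(V')=(\delta,d(W))=(\delta,d(V)Q(v))$.
\end{proof}

We can now prove the local form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:local}
Let $L$ and $M$ be lattices of rank $n\ge3$ over a local field. If $M$ represents every hyperplane section of $L$, then $L\rep M$.
\end{thm}
\begin{proof}
Put $\delta=d(FL)d(FM)$. By Lemma \ref{lem:space}, the character $(\delta,\cdot)$ is constant on the nonzero values of $FL$. These values cover all square classes with at most one exception (\cite[63:21]{OM}), and there are at least four square classes. So the character is trivial, $\delta$ is a square, and $FM\cong FL$. It remains to apply Lemma \ref{lem:odd} to $L^\#$ and to use Proposition \ref{prop:norm}.
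\end{proof}

The last lemma of this section lets us approximate local sections by global ones.

\begin{lem}\label{lem:cont}
The isometry class of $L(v)$ is a locally constant function of the anisotropic vector $v$.
\end{lem}
\begin{proof}
Fix $v_0$ and choose $e\in L$ such that $B(e,v_0)$ generates $B(L,v_0)$. For $v$ near $v_0$, the element $B(e,v)$ generates $B(L,v)$, so $L=\cO e\oplus L(v)$. The map $x\mapsto x-B(x,v)B(e,v)^{-1}e$ thus takes a basis of $L(v_0)$ to a basis of $L(v)$, whose Gram matrix depends continuously on $v$. By Hensel's lemma, the $\mathrm{GL}_{n-1}(\cO)$-class of a nonsingular symmetric matrix is open in the space of symmetric matrices.
\end{proof}

\section{Global sections and minimal testing sets}\label{sec:global}

In this section $F$ is a number field. The following lemma is a variant of \cite[Lemma 1.6]{HKK}. We deduce it from the theorem that every ray class of a number field contains infinitely many prime ideals of degree one.

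\begin{lem}\label{lem:prime}
Let $\Lambda$ be a lattice on $V$, where $\dim V\ge3$ or $V$ is an anisotropic plane. Let $Y$ be a finite union of proper subspaces of $V$. Then for infinitely many primes $\q$ there is $u\in\Lambda\setminus Y$ with $Q(u)\cO=\q\,\n(\Lambda)$.
\end{lem}
\begin{proof}
Suppose first that $\dim V\ge3$. Choose an anisotropic $x\in\Lambda\setminus Y$. It is a norm generator outside a finite set $T_0$ of primes. Fix $\p_0\notin T_0$. Over $F_{\p_0}$ the space $x^\perp$ represents at least two square classes. So there is an anisotropic $y_0\in\Lambda_{\p_0}$, orthogonal to $x$, such that $-Q(x)Q(y_0)$ is not a square. By the Chinese remainder theorem, choose $y\in\Lambda$ close to $y_0$ at $\p_0$ and close to a norm generator at each prime of $T_0$. Then $P=Fx+Fy$ is an anisotropic plane, $\n(\Lambda\cap P)=\n(\Lambda)$, and $Y\cap P$ is a finite union of proper subspaces of $P$. This reduces us to the binary case.

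We may now identify $V$ with a quadratic extension $E$ of $F$, with $Q=aN_{E/F}$. Put $\mathfrak A=\cO_E\Lambda$. Let $T$ be a nonempty finite set of primes of $F$ outside which $\Lambda_\p=\mathfrak A_\p$. Outside $T$, the ideals $\n(\Lambda)$ and $aN_{E/F}(\mathfrak A)$ agree. Choose $z\in\Lambda$ which is a norm generator at all primes of $T$, and let $\mathfrak B$ be the part of $z\mathfrak A^{-1}$ prime to $T$.

There are infinitely many primes of $E$ of degree one, not above $T$, of the form $\mathfrak Q=\gamma\mathfrak B$ with $\gamma$ as close to $1$ above $T$ as we wish. The vector $u=\gamma z$ is then a norm generator of $\Lambda_\p$ for $\p\in T$, and it generates $(\mathfrak A\mathfrak Q)_\p$ for $\p\notin T$. Hence $u\in\Lambda$ and $Q(u)\cO=\q\,\n(\Lambda)$ with $\q=N_{E/F}(\mathfrak Q)$. Different primes $\q$ give different square classes $Q(u)$, hence different lines $Fu$. Only finitely many lines lie in $Y$.
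\end{proof}

The next proposition is a form of Kitaoka's characterization in which only the norms of the duals are compared.

\begin{prop}\label{prop:key}
Let $L$ and $M$ be lattices with $FL\cong FM$ and $\n(M^\#)\subseteq\n(L^\#)$. Let $u\in L^\#$ satisfy $Q(u)\cO=\q\,\n(L^\#)$ for a prime $\q$. If $L(u)\rep M$, then $L\rep M$.
\end{prop}
\begin{proof}
Put $\Lambda=L^\#$. By Lemma \ref{lem:dual} we may assume that $M^\#\subseteq\Lambda+Fu$. For $\p\ne\q$ the vector $u$ is a norm generator of $\Lambda_\p$, so Lemma \ref{lem:values}(i) gives
\[
M^\#_\p\subseteq\Lambda_\p=\tau_u\Lambda_\p .
\]
At $\q$ it is an odd test vector, and Lemma \ref{lem:values}(iii) gives $M^\#_\q\subseteq\Lambda_\q\cup\tau_u\Lambda_\q$. A group contained in the union of two subgroups is contained in one of them. Hence $M^\#\subseteq\Lambda$ or $M^\#\subseteq\tau_u\Lambda$, which means that $L\subseteq M$ or $\tau_uL\subseteq M$.
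\end{proof}

Over $\Z$ we shall use the standard formula
\begin{equation}\label{eq:det}
\det L(u)=2Q(u)\det L\qquad\text{for primitive }u\in L^\# .
\end{equation}
A vector $u\in L^\#$ with $Q(u)=q/\ell(L)$, where $q$ is prime, is necessarily primitive.

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $N$ is any sublattice of rank $n-1$, then for a suitable positive integer $t$ the determinant of $N\perp\langle t\rangle$ is not in the square class of $\det L$. This proves the last assertion.

Put $V=\Q L$ and $\Lambda=L^\#$. Let $S$ be the set of primes dividing $2\det L$, so that $\Lambda_p$ is unimodular for $p\notin S$. The second sublattice will be a section along a vector in a plane that we fix in advance.

\smallskip
\noindent{\bf Step 1: The plane.}
We construct a plane $P\subseteq V$ with the following property at every prime $p$:
\begin{itemize}
\item[$(*)$] either $P_p$ contains an odd test vector for $\Lambda_p$, or $p$ is odd and $P_p$ contains two norm generators of $\Lambda_p$ with values in different square classes.
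\end{itemize}
For $p\in S$ choose an odd test vector $w_p$, by Lemma \ref{lem:odd}. Define a lattice $\Lambda'$ on $V$ by $\Lambda'_p=\Z_pw_p+p^2\Lambda_p$ for $p\in S$ and $\Lambda'_p=\Lambda_p$ otherwise. For $p\in S$ we have $\n(\Lambda'_p)=p\,\n(\Lambda_p)$ and $B(\Lambda'_p,\Lambda_p)\subseteq\n(\Lambda_p)$. So the norm generators of $\Lambda'_p$ are odd test vectors for $\Lambda_p$. Lemma \ref{lem:prime}, applied to $\Lambda'$, gives a vector $w$ and a prime $q_1\notin S$. This vector is an odd test vector for $\Lambda_p$ if $p\in S':=S\cup\{q_1\}$, and a norm generator of $\Lambda_p$ if $p\notin S'$.

Let $\Lambda''$ be the projection of $\Lambda$ to $w^\perp$. It is positive definite of rank $n-1\ge2$. For $p\notin S'$ we have $\Lambda_p=\Z_pw\perp\Lambda''_p$ with $\Lambda''_p$ unimodular. By Lemma \ref{lem:prime} there is $w'\in\Lambda''$ with $\ord_pQ(w')\in\{0,1\}$ for all $p\notin S'$. For each such $p$, either $w'$ is an odd test vector, or $\Z_pw\perp\Z_pw'$ is unimodular and so represents every unit. Thus $P=\Q w+\Q w'$ satisfies $(*)$. As $n\ge3$, we can fix a nonzero vector $x_0\in L\cap P^\perp$.

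\smallskip
\noindent{\bf Step 2: The lattice $N_1$.}
By Lemma \ref{lem:prime}, choose a prime $q\notin S'$ and $u\in\Lambda$ with $Q(u)=q/\ell(L)$, such that $u$ is not orthogonal to any of the finitely many nonzero $x\in L$ with $Q(x)\le2Q(x_0)\det L$. Put $N_1=L(u)$.

Let $\mathcal M$ be the set of classes of positive definite integral lattices of rank $n$ which represent $N_1$ and the number $Q(x_0)$, but do not represent $L$. We claim that $\mathcal M$ is finite. Let $M\in\mathcal M$, with $N_1\subseteq M$, and let $y\in M$ satisfy $Q(y)=Q(x_0)$. Put $j=[M\cap\Q N_1:N_1]$. Then $j^2$ divides $\det N_1$, which divides $2q\det L$ by \eqref{eq:det}. So $j^2\mid2\det L$. If $y\in\Q N_1$, then $jy\in N_1$ and $Q(jy)\le2Q(x_0)\det L$, contrary to the choice of $u$. Hence $N_1+\Z y$ has rank $n$, and $\det M\le2Q(x_0)\det N_1$. The claim follows.

\smallskip
\noindent{\bf Step 3: Local obstructions.}
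We find a finite set $T$ of primes and anisotropic vectors $v_p\in P_p$, for $p\in T$, with the following property: for each $M\in\mathcal M$ there is $p\in T$ such that $M_p$ does not represent $L_p(v_p)$. Write $\delta=\det M/\det L$.

First take the $M$ for which $\delta$ is a square. Then $\Q M\cong V$. By Proposition \ref{prop:key} there is a prime $p$ with $\n(M_p^\#)\not\subseteq\n(\Lambda_p)$, and we put it in $T$. If $p\ne q$, then $u$ is a norm generator of $\Lambda_p$, and $(*)$ provides $v_p\in P_p$ satisfying (a) or (b) of Proposition \ref{prop:norm}. If $p=q$, then $u$ is an odd test vector, and we let $v_p$ be the norm generator $w$. In both cases $v_p$ can be chosen independently of $M$. Since $M_p$ represents $L_p(u)$, Proposition \ref{prop:norm} shows that it does not represent $L_p(v_p)$.

Next take, one at a time, the $M$ for which $\delta$ is not a square. As $\delta>0$ and $-d(P)<0$, there are infinitely many primes $p$ such that $-d(P)$ is a square in $\Q_p$ and $\delta$ is not. Add to $T$ one which has not been used and does not divide $2\det L\det M$. The plane $P_p$ is hyperbolic, so it contains $v_p$ with $Q(v_p)=p$. Since $(\delta,p)=-1$, Lemma \ref{lem:space} shows that $M_p$ does not represent $L_p(v_p)$.

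\smallskip
\noindent{\bf Step 4: The lattice $N_2$.}
By weak approximation in $P$ and Lemma \ref{lem:cont}, there is a nonzero $v\in P$ with $L_p(v)\cong L_p(v_p)$ for all $p\in T$. Put $N_2=L(v)$. No member of $\mathcal M$ represents $N_2$. On the other hand $x_0\in N_2$, so a positive definite integral lattice of rank $n$ representing $N_1$ and $N_2$ but not $L$ would belong to $\mathcal M$. Hence there is no such lattice.
\end{proof}

\section{Linear relations among theta series}\label{sec:theta}

In this section $L$, $L_i$, $M$ and $X$ denote Euclidean lattices of rank $n\ge2$. Let $r(G,L)$ be the number of $x\in L^{n-1}$ with $G(x)=G$. Then
\begin{equation}\label{eq:coeff}
\sum_ic_i\theta_{L_i}=0\quad\Longleftrightarrow\quad\sum_ic_i\,r(G,L_i)=0\ \text{ for all }G .
\end{equation}
To see this, put $Z=\sqrt{-1}\,tY$, with $Y$ chosen so that the numbers $\operatorname{tr}(GY)$ are distinct for the countably many $G$ that occur, and let $t\to\infty$. In particular, the space of relations among given theta series is defined over $\Q$.

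We need two standard facts (see \cite[Chapters 1 and 2]{AZ}). The first is the inversion formula
\begin{equation}\label{eq:inv}
\theta_L(\sqrt{-1}\,Y^{-1})=(\det Y)^{n/2}(\det L)^{-(n-1)/2}\,\theta_{L^\#}(\sqrt{-1}\,Y)
\end{equation}
for positive definite $Y$. The second concerns an integral lattice $K$ of even rank $2k$ and level dividing $m$. In any degree, its theta series is a modular form of weight $k$ on $\Gamma_0(m)$. Its character is the quadratic character attached to $(-1)^k\det K$, evaluated at the determinant of the lower right block.

\begin{lem}\label{lem:mobius}
{\rm(i)} The relation \eqref{eq:mobius} holds.

{\rm(ii)} If $L$ is rational, then $\ell(L)^n/\det L\in\Z$. If moreover $pL\subseteq X\subseteq L$, then $\ell(X)/\ell(L)\in\{1,p,p^2\}$.
\end{lem}
\begin{proof}
(i) The components of $x\in L^{n-1}$ span a subspace of $L/pL$ of codimension $h\ge1$. By the Gaussian binomial theorem, the total weight of $x$ in \eqref{eq:mobius} is
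\[
\sum_{j=0}^h(-1)^jp^{j(j-1)/2}\binom hj_p=\prod_{i=0}^{h-1}(1-p^i)=0 .
\]

(ii) The form $\ell(L)B$ is integral on $L^\#$, and its determinant there is $\ell(L)^n/\det L$. The second assertion follows from $L^\#\subseteq X^\#\subseteq p^{-1}L^\#$.
\end{proof}

\begin{prop}\label{prop:indep}
Let $L_1,\dots,L_k$ be pairwise non-isometric rational lattices. Suppose that for all $i,j$ and $t\in\Q$,
\begin{equation}\label{eq:cond}
\frac{\det L_i}{\det L_j}=\frac{\ell(L_i)}{\ell(L_j)}=t^2\quad\Longrightarrow\quad t^2=1 .
\end{equation}
Then $\theta_{L_1},\dots,\theta_{L_k}$ are linearly independent over $\CC$.
\end{prop}
\begin{proof}
Suppose that $\sum c_i\theta_{L_i}=0$ with all $c_i\ne0$. After a common scaling the $L_i$ are integral. Modular forms with different characters are linearly independent, so the relation splits according to the square class of $\det L_i$. (For odd $n$, first multiply by the theta series of $\langle1\rangle$, which replaces $L_i$ by $L_i\perp\langle1\rangle$.) We may thus assume that all ratios $\det L_i/\det L_j$ are squares.

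Put $\nu(X)=\det X/\ell(X)$, and number the lattices so that $\nu$ is smallest at $L=L_1$. By Lemma \ref{lem:prime} there is $u\in L^\#$ with $Q(u)=q/\ell(L)$, where $q$ is a prime at which every $\nu(L_i)$ is a unit. By \eqref{eq:det}, the lattice $N=L(u)$ has determinant $2q\nu(L)$.

Suppose that $M=L_i$ contains a copy of $N$. Let $u'\in M^\#$ be a primitive vector orthogonal to this copy, and let $j$ be the index of the copy in $M(u')$. The number $b=\ell(M)Q(u')$ is a positive integer, and \eqref{eq:det} gives
\[
q\,\nu(L)=j^2b\,\nu(M).
\]
Hence $\ord_q(j^2b)=1$, so $q\mid b$ and $\nu(L)\ge\nu(M)$. By minimality $\nu(L)=\nu(M)$, and then \eqref{eq:cond} gives $\det M=\det L$ and $\ell(M)=\ell(L)$. In particular $\Q M\cong\Q L$. Proposition \ref{prop:key} yields $L\rep M$, so $M\cong L$.

Thus $L_1$ is the only one of the $L_i$ that represents $N$. By \eqref{eq:coeff} we get $c_1=0$, a contradiction.
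\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}(ii)]
A quotient of two squarefree positive integers is a square only if it is $1$. So the proposed basis satisfies \eqref{eq:cond} and is linearly independent. Now suppose that $L$ is integral and $p^2\ell(L)\mid m$. By Lemma \ref{lem:mobius}, $\theta_L$ is an integral combination of series $\theta_X$ with $X$ integral, $\ell(X)\mid m$ and $\det L<\det X\le m^n$. Descending induction on the determinant shows that the proposed basis spans.
\end{proof}

To reach real forms we specialize their coefficients. Given finitely many Euclidean lattices $L_i$, let $\mathcal E\subset\R$ be a finite-dimensional $\Q$-space containing all their values, and let $\iota:\mathcal E\to\R$ be the inclusion. For a $\Q$-linear map $\varphi:\mathcal E\to\R$ and a sublattice $X$ of some $L_i$, write $X^\varphi$ for $X$ with the form $\varphi\circ Q$. We call $\varphi$ \emph{rational} if $\varphi(\mathcal E)\subseteq\Q$. The rational maps are dense in $\operatorname{Hom}_\Q(\mathcal E,\R)$.

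\begin{lem}\label{lem:spec}
For $\varphi$ sufficiently close to $\iota$, the $L_i^\varphi$ are positive definite and the following hold.
\begin{enumerate}
\item[(i)] $L_i^\varphi\rep L_j^\varphi$ only if $L_i\rep L_j$. In particular, $L_i^\varphi\cong L_j^\varphi$ only if $L_i\cong L_j$.
\item[(ii)] Every relation among the $\theta_{L_i}$ holds among the $\theta_{L_i^\varphi}$. The converse is true if $\varphi$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G_i$ be a Gram matrix of $L_i$. On a small compact neighbourhood of $\iota$ the matrices $\varphi(G_i)$ are positive definite, and the integral solutions $A$ of $A^t\varphi(G_j)A=\varphi(G_i)$ are uniformly bounded. So only finitely many $A$ occur. Any of them that is not a solution for $\iota$ is not a solution for $\varphi$ near $\iota$. This proves (i). Part (ii) follows from \eqref{eq:coeff} and the identity $r(G',L_i^\varphi)=\sum_{\varphi(G)=G'}r(G,L_i)$.
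\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}(i)]
By \eqref{eq:coeff} it suffices to treat a relation $\sum_{i=1}^k c_i\theta_{L_i}=0$ with $c_i\in\Z$. In the free abelian group on the isometry classes $[L]$, let $\mathcal I$ be the subgroup generated by the combinations occurring in \eqref{eq:mobius}. We must show that $\sum c_i[L_i]\in\mathcal I$.

\smallskip
\noindent{\bf Step 1: Separating the determinants.}
Let $\omega_1,\dots,\omega_s$ be a basis of $\mathcal E$. Then $\det L_i^\varphi=D_i(\varphi(\omega_1),\dots,\varphi(\omega_s))$ for a nonzero polynomial $D_i$ over $\Q$. Choose $\varphi$ near $\iota$ so that the $\varphi(\omega_j)$ are algebraically independent, and put $\lambda_i=(\det L_i^\varphi)^{-(n-1)/2}$.

Let $U\subseteq\CC^k$ be the space of relations among the $\theta_{L_i}$, or equivalently among the $\theta_{L_i^\varphi}$. Let $U^\#$ be the space of relations for the duals of the $L_i^\varphi$. Both spaces are defined over $\Q$, and $U^\#=\operatorname{diag}(\lambda_i)U$ by \eqref{eq:inv}. Applying $\gamma\in\operatorname{Aut}(\CC)$ to this equality, we see that $U$ is stable under $\operatorname{diag}(\gamma(\lambda_i)/\lambda_i)$. Hence $U$ is stable under the projections to the common eigenspaces of these diagonal matrices.

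Two indices $i,j$ belong to the same eigenspace exactly when $\lambda_i/\lambda_j$ is fixed by $\operatorname{Aut}(\CC)$, that is, when it is rational. In that case $(D_i/D_j)^{n-1}$ is constant, and therefore so is $D_i/D_j$. After splitting the relation we may assume that all $D_i/D_j$ are rational constants. Let $S$ be a finite set of primes outside which they are units.

\smallskip
\noindent{\bf Step 2: Reduction modulo $\mathcal I$.}
Fix a rational $\varphi_0$ near $\iota$, and for $p\in S$ put $t_p=\max_i\ord_p\ell(L_i^{\varphi_0})$. Let $\mathcal X$ be the set of sublattices $X$ of the $L_i$ whose index is a product of primes in $S$ and which satisfy $\ord_p\ell(X^{\varphi_0})\le t_p$ for all $p\in S$. By Lemma \ref{lem:mobius}(ii) the indices are bounded, so $\mathcal X$ is finite.

Suppose that $X\in\mathcal X$ and $\ord_p\ell(X^{\varphi_0})\le t_p-2$ for some $p\in S$. Then all lattices between $pX$ and $X$ belong to $\mathcal X$. So $[X]$ is congruent modulo $\mathcal I$ to an integral combination of members of $\mathcal X$ of larger index. Repeating this, we obtain
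\[
\sum_ic_i[L_i]\equiv\sum_jc'_j[X_j]\pmod{\mathcal I},
\]
where the $X_j\in\mathcal X$ are pairwise non-isometric and
\begin{equation}\label{eq:reduced}
\ord_p\ell(X_j^{\varphi_0})\in\{t_p-1,t_p\}\quad\text{for all }p\in S .
\end{equation}
By Lemma \ref{lem:mobius}(i) we have $\sum c'_j\theta_{X_j}=0$.

\smallskip
\noindent{\bf Step 3: Independence.}
By weak approximation, choose a rational $\varphi$ which is close to $\iota$ in the real topology and close to $\varphi_0$ in the $p$-adic topology for every $p\in S$. By Lemma \ref{lem:spec}, applied to the $X_j$, the lattices $X_j^\varphi$ are pairwise non-isometric and $\sum c'_j\theta_{X_j^\varphi}=0$. The order of the level at $p$ is a $p$-adically locally constant function of the Gram matrix. So \eqref{eq:reduced} holds with $\varphi$ in place of $\varphi_0$.

Thus the ratios of the levels of the $X_j^\varphi$ have order $0$ or $\pm1$ at the primes in $S$. The ratios of their determinants are units at all other primes. Hence \eqref{eq:cond} holds, and Proposition \ref{prop:indep} gives $c'_j=0$ for all $j$.
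\end{proof}

\section{Proof of the criterion for representation}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only sufficiency needs proof. Let us first work over a number field $F$.

Fix a prime $\p$ and an anisotropic vector $v_\p\in F_\p L$. By Lemma \ref{lem:cont} there is an anisotropic $v\in FL$ with $L_\p(v)\cong L_\p(v_\p)$. Let $a$ run over the positive integers prime to $\p$. The lattices $aL(v)$ are pairwise non-isometric, so $M$ represents one of them. They all have completion $L_\p(v)$ at $\p$. Hence $M_\p$ represents every hyperplane section of $L_\p$, and Theorem \ref{thm:local} gives $L_\p\rep M_\p$.

This holds for every $\p$. Therefore $\n(M^\#)\subseteq\n(L^\#)$. Moreover $d(FL)d(FM)$ is a square at every finite prime, and so is a square in $F$. Since the two spaces have isometric hyperplanes, $FL\cong FM$.

By Lemma \ref{lem:prime}, for infinitely many primes $\q$ there is $u\in L^\#$ with $Q(u)\cO=\q\,\n(L^\#)$. The spaces $u^\perp$ have different determinants for different $\q$. So $M$ represents one of the lattices $L(u)$, and Proposition \ref{prop:key} gives $L\rep M$.

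Now let $L$ and $M$ be Euclidean, and choose a rational $\varphi$ as in Lemma \ref{lem:spec}. Every isometry or representation remains one after $\varphi$ is applied. Hence $M^\varphi$ represents all but finitely many classes of sublattices of $L^\varphi$ of rank $n-1$. The case $F=\Q$ gives $L^\varphi\rep M^\varphi$, and so $L\rep M$ by Lemma \ref{lem:spec}(i).
\end{proof}

We finish by showing that the codimension cannot be raised. The argument is an application of the theory of representations by spinor genera (cf.\ \cite{Hs}).

\begin{prop}\label{prop:sharp}
Let $F=\Q(\sqrt2)$ and $n\ge3$. The genus of the diagonal lattice
\[
L=\langle1+\sqrt2,\ 41^2,\ 41^4,\ \dots,\ 41^{2n-2}\rangle
\]
contains at least two classes, and all its members represent the same lattices of rank $n-2$.
\end{prop}
\begin{proof}
The space $FL$ is positive definite at one real place $\infty_1$ and indefinite at the other. Let $J$ be the idele group of $F$, and let $\sn$ denote the spinor norm. Let $H\subseteq J$ consist of the ideles which are positive at $\infty_1$ and lie in $H_\p=\sn(O^+(L_\p))$ at every finite prime $\p$. For adelic rotations $\Sigma$ and $\Sigma'$, the lattices $\Sigma L$ and $\Sigma'L$ are properly isometric if and only if
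\begin{equation}\label{eq:spin}
\sn(\Sigma)\sn(\Sigma')^{-1}\in F^\times H
\end{equation}
(\cite[\S\S101--102 and 104:5]{OM}). As $L$ has a symmetry, any lattice on $FL$ isometric to $L$ is properly isometric to it.

For $\p\nmid41$ the lattice $L_\p$ is modular, so $H_\p$ contains the units, and $H_\p=\cO_\p^\times F_\p^{\times2}$ if also $\p\nmid2$ (\cite[92:5 and 93:20]{OM}). Modulo the two primes above $41$ we have $\sqrt2\equiv\pm17$, so that $1+\sqrt2\equiv10^2$ or $5^2$. At these primes the Jordan components of $L$ have rank one and their coefficients are squares. Hence $H_\p=F_\p^{\times2}$, by Kneser's computation of non-dyadic spinor norms \cite[Satz 3]{Kn}.

The extension $F(\sqrt{41})/F$ splits at the real places and at the dyadic prime, and it is ramified exactly above $41$. Its character $\chi$ is therefore trivial on $F^\times H$. Let $\Sigma$ be a rotation at one prime above $41$ whose spinor norm is a nonsquare unit (\cite[91:6]{OM}). Then $\chi(\sn\Sigma)=-1$, so $\Sigma L\not\cong L$.

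Now let $N$ be a sublattice of rank $n-2$ of a lattice $L'$ in the genus, and put $W=(FN)^\perp$. The plane $W$ is definite at $\infty_1$. So the character $\psi$ of $E=F(\sqrt{-d(W)})$ is nontrivial at $\infty_1$. Since $-1\in H_\p$ for all $\p$, the idele equal to $1$ at $\infty_1$ and to $-1$ at all other places lies in $H$. By reciprocity, $\psi$ takes the value $-1$ on it. Hence
\[
J=(\ker\psi)H=F^\times N_{E/F}(J_E)H .
\]
The group $N_{E/F}(J_E)$ consists of the spinor norms of the adelic rotations of $W$, and these rotations fix $N$. By \eqref{eq:spin} they carry $L'$ into every class of the genus. So every class represents $N$.
\end{proof}

\begin{re}
We do not know whether, in every rank $n\ge3$, there are two non-isometric \emph{positive definite} $\Z$-lattices that represent the same lattices of rank $n-2$.
\end{re}

\begin{thebibliography}{HKK}

\bibitem[AZ]{AZ} A. N. Andrianov and V. G. Zhuravlev, \emph{Modular forms and Hecke operators}, Transl. Math. Monogr. 145, Amer. Math. Soc., 1995.

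\bibitem[Be]{Be} C. N. Beli, Integral spinor norm groups over dyadic local fields, \emph{J. Number Theory} 102 (2003), 125--182.

\bibitem[De]{De} B. N. Delone, Geometry of positive quadratic forms II, \emph{Uspekhi Mat. Nauk} 4 (1938), 102--164.

\bibitem[He]{He} Z. He, On $n$-ADC integral quadratic lattices over algebraic number fields, \emph{Doc. Math.} 30 (2025), 981--1022.

\bibitem[Hs]{Hs} J. S. Hsia, Representations by spinor genera, \emph{Pacific J. Math.} 63 (1976), 147--152.

\bibitem[HKK]{HKK} J. S. Hsia, Y. Kitaoka and M. Kneser, Representations of positive definite quadratic forms, \emph{J. Reine Angew. Math.} 301 (1978), 132--141.

\bibitem[Ka]{Ka} E. Kani, The space of binary theta series, \emph{Ann. Sci. Math. Qu\'ebec} 36 (2012), 501--534.

\bibitem[Ki1]{Ki76} Y. Kitaoka, Representations of quadratic forms and their application to Selberg's zeta functions, \emph{Nagoya Math. J.} 63 (1976), 153--162.

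\bibitem[Ki2]{Ki78} Y. Kitaoka, Representations of quadratic forms, \emph{Nagoya Math. J.} 69 (1978), 117--120.

\bibitem[Ki3]{Ki93} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Math. 106, Cambridge Univ. Press, 1993.

\bibitem[Kn]{Kn} M. Kneser, Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Ver\"anderlichen, \emph{Arch. Math.} 7 (1956), 323--332.

\bibitem[Li]{Li} D. Li, Indefinite binary forms representing the same numbers, \emph{Math. Proc. Cambridge Philos. Soc.} 92 (1982), 29--33.

\bibitem[Me]{Me} N. D. Meyer, \emph{Determination of quadratic lattices by local structure and sublattices of codimension one}, Ph.D. thesis, Southern Illinois University Carbondale, 2015.

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[OT]{OT} R. Oishi-Tomiyasu, On positive-definite ternary quadratic forms with the same representations over $\Z$, \emph{Int. J. Number Theory} 16 (2020), 1493--1534.

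\bibitem[Pa]{Pa} O. Parzanchevski, On $G$-sets and isospectrality, \emph{Ann. Inst. Fourier} 63 (2013), 2307--2329; arXiv:1104.0315.

\bibitem[SH]{SH} R. Saha and J. Hanke, On three-term linear relations for theta series of positive-definite binary quadratic forms, arXiv:2307.00747.

\bibitem[Sc]{Sch} E. Schering, Th\'eor\`emes relatifs aux formes binaires quadratiques qui repr\'esentent les m\^emes nombres, \emph{J. Math. Pures Appl.} (2) 4 (1859), 253--270.

\bibitem[Wa]{Wa} G. L. Watson, Determination of a binary quadratic form by its values at integer points, \emph{Mathematika} 26 (1979), 72--75.

\end{thebibliography}
\end{document}
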